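# A short proof of the HRT conjecture for four points on two parallel lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeter proved that four time-frequency translates of a nonzero Schwartz function are linearly independent whenever the four points lie on two parallel lines. We give a short, self-contained proof that treats all such configurations together and works for every nonzero function in $L^2(\mathbb R)$. In particular, it settles all $(1,3)$ configurations in $L^2$, with no Diophantine condition.

## 1. Introduction

Write $e(x)=e^{2\pi i x}$ and $f_{t,\xi}(x)=e(\xi x)f(x+t)$. Heil, Ramanathan and Topiwala [7] conjectured that the functions $f_{t,\xi}$, $(t,\xi)\in\Lambda$, are linearly independent for every finite $\Lambda\subset\mathbb R^2$ and every nonzero $f\in L^2(\mathbb R)$. Linnell [8] proved this for subsets of lattices. The general conjecture was disproved in 2026 [5], and it fails already for four points and a Schwartz function [1, 11].

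An *$(n,m)$ configuration* consists of $n$ distinct points on one line and $m$ distinct points on a different, parallel line. The main theorem of [2] is the following.

> **Demeter's theorem** [2, Theorem 1.3]. If $\Lambda$ is a $(1,3)$ or $(2,2)$ configuration and $f$ is a nonzero Schwartz function, then the functions $f_{t,\xi}$, $(t,\xi)\in\Lambda$, are linearly independent.

### Previous results and proofs

For $(1,3)$ configurations, Demeter analyses a trinomial near its zeros on the two-dimensional torus, separates two Diophantine regimes, and counts orbit points in thin strips. He uses Linnell's theorem for the lattice case. His estimate loses a polynomial factor, which the Schwartz decay absorbs. He also obtains $L^2$ results under arithmetic conditions [2, Theorems 1.4 and 1.5].

Liu [9] proved the $L^2$ statement for almost every $(1,3)$ configuration. This is the result quoted for that case in the 2026 papers [6, 12].[^1]

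For $(2,2)$ configurations, Demeter gives a second proof using a reflection of orbits (the "conjugates trick"), Riemann sums, and a case analysis of real zeros. Demeter and Zaharescu [3] proved the $L^2$ statement for all $(2,2)$ configurations, using a multiscale continued-fraction estimate for sine products. Building on that estimate, Guan and Okoudjou [6] treated any number of commensurably spaced points on one line together with two points on a parallel line.

[^1]: An early version of [10] announced all $(1,n)$ configurations. The current version no longer makes this claim, and lists the $(1,3)$ case for Schwartz functions only. A statement about $(1,n)$ configurations also appears in the abstract of the seminar notes [13], based on work of Stroock. We have not checked its hypotheses or its proof.

### What is new

**Theorem 1.** *Let $\Lambda$ be a finite subset of the union of two parallel lines. Suppose that, after deleting at most one point, all distances between points on the same one of these lines are integer multiples of a single positive number. Then for every nonzero $f\in L^2(\mathbb R)$ the functions $f_{t,\xi}$, $(t,\xi)\in\Lambda$, are linearly independent.*

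*In particular, this holds for every $(1,3)$ and every $(2,2)$ configuration.*

For the last sentence, delete one of the three collinear points of a $(1,3)$ configuration, or any point of a $(2,2)$ configuration. Only one distance then remains. So Theorem 1 contains Demeter's theorem and the independence results of [3, 6, 9] just described.

The new step is Lemma 3, which compares two orbit products with a bound independent of their length. It replaces the estimates listed above. Its only arithmetic input is that the distance from $q\alpha$ to the integers attains its running minimum infinitely often. The proof does not use Linnell's theorem, continued fractions, the ergodic theorem, the conjugates trick, or any earlier case of the conjecture.

We keep Demeter's idea of comparing a forward and a backward orbit that are offset by an almost period. We also borrow three classical ideas, each carried out in full below: Denjoy's bound for increments over disjoint arcs [4], the square-root proof of Kolmogorov's inequality for conjugate functions [14, Chapter VII], and Poincaré's recurrence argument.

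## 2. Reduction to a recurrence

Say that a measurable function $g$ *vanishes at infinity* if $g(\cdot+u)\to0$ in measure on bounded intervals as $|u|\to\infty$. Every function in $L^2(\mathbb R)$ does. By a *trigonometric polynomial* we mean one of period $1$.

**Proposition 2.** *Let $\tau>0$, $\alpha\in\mathbb R$ and $c\in\mathbb C$. Let $A$ and $Q$ be trigonometric polynomials, put*
$$P(x)=A(x)+c\,e(\alpha x),$$
*and suppose that $P$ and $Q$ are not both identically zero. If a measurable function $g:\mathbb R\to[0,\infty)$ vanishes at infinity and satisfies*
$$|Q(x)|\,g(x+\tau)=|P(x)|\,g(x)\quad\text{a.e.},\tag{1}$$
*then $g=0$ a.e.*

*Proof of Theorem 1 from Proposition 2.* This is the usual change of coordinates [7]. The unitary operators $Uf(x)=e(\sigma x^2/2)f(x)$ and $\mathcal Ff(y)=\int f(x)e(-xy)\,dx$ satisfy
$$U(f_{t,\xi})=e(-\sigma t^2/2)\,(Uf)_{t,\,\xi-\sigma t},\qquad \mathcal F(f_{t,\xi})=e(-t\xi)\,(\mathcal Ff)_{-\xi,\,t}.$$
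So we may shear $\Lambda$ and rotate it by quarter turns. These maps multiply all distances along the two lines by a common factor, so they preserve the hypothesis.

We may therefore assume that the lines are $t=t_1$ and $t=t_2$, with $t_1<t_2$, and that the exceptional point, if any, lies on the first. For suitable $\xi_1,\xi_2,\alpha\in\mathbb R$ and $\beta>0$, the frequencies on the $i$-th line then lie in $\xi_i+\beta\mathbb Z$, except possibly for one frequency $\xi_1+\beta\alpha$ on the first line.

A nontrivial linear relation now reads
$$e(\xi_2y)\,Q_0(\beta y)\,f(y+t_2)=e(\xi_1y)\,P_0(\beta y)\,f(y+t_1)\quad\text{a.e.},$$
where $P_0,Q_0$ have the form in Proposition 2. They are not both zero, because distinct exponentials are linearly independent. Take absolute values and substitute $x=\beta(y+t_1)$. This gives (1) with
$$g(x)=|f(x/\beta)|,\quad \tau=\beta(t_2-t_1),\quad P(x)=P_0(x-\beta t_1),\quad Q(x)=Q_0(x-\beta t_1).$$
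Hence $f=0$ a.e. $\square$

## 3. Comparing two orbits

Assume $P\not\equiv0$ and put $\phi=\log|P|$. This function is finite outside a discrete set.

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Call a positive integer $q$ *good* if
$$\|q\alpha\|\le\|j\alpha\|\qquad\text{for }1\le j\le q.$$
There are infinitely many good integers. If $\alpha$ is rational, every positive multiple of its denominator is good. Otherwise the positive numbers $\|j\alpha\|$ have infimum $0$, so they reach a new minimum infinitely often.

For good $q$, write $q\alpha\equiv\varepsilon\pmod 1$ with $|\varepsilon|=\|q\alpha\|$. The points $j\alpha$, $0\le j<q$, are pairwise at least $|\varepsilon|$ apart in $\mathbb R/\mathbb Z$. Therefore
$$\text{the arcs from } j\alpha \text{ to } j\alpha+\varepsilon,\ 0\le j<q,\ \text{have disjoint interiors.}\tag{2}$$
In particular, $q|\varepsilon|\le1$.

**Lemma 3.** *Fix an integer $m\ge1$. For good $q$, put $N=m\lfloor q/\tau\rfloor$ and*
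$$D_q(x)=\sum_{n=0}^{N-1}\bigl(\phi(x+n\tau)-\phi(x+n\tau-mq)\bigr).$$
*Then $\int_0^\tau|D_q(x)|^{1/2}\,dx$ stays bounded as $q\to\infty$ through the good integers.*

*Proof.* **Case 1: $|A|\not\equiv|c|$.** This case includes every $P$ with three nonzero terms.

Fix $t$ with $|A(t)|\ne|c|$, and consider
$$\Phi_t(y)=\log|A(t)+c\,e(\alpha t+y)|,\qquad y\in\mathbb R/\mathbb Z.$$
As $y$ goes round the circle, $\Phi_t$ rises once and falls once between $\log\bigl||A(t)|-|c|\bigr|$ and $\log(|A(t)|+|c|)$. Its total variation is therefore
$$V(t)=2\log\frac{(|A(t)|+|c|)^2}{\bigl||A(t)|^2-|c|^2\bigr|}.$$
The nonzero trigonometric polynomial $|A|^2-|c|^2$ has finitely many zeros in $[0,1]$, each of finite order. So the nonnegative, $1$-periodic function $V$ has at worst logarithmic singularities, and $K=\int_0^1V$ is finite.

Since $A$ has period $1$, for integers $j$ we have $\phi(t+j)=\Phi_t(j\alpha)$ and $\phi(t+j+q)=\Phi_t(j\alpha+\varepsilon)$. By (2),
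$$\sum_{j=0}^{q-1}|\phi(t+j+q)-\phi(t+j)|\le V(t).$$
Integrating over $t\in[u,u+1]$ gives
$$\int_u^{u+q}|\phi(t+q)-\phi(t)|\,dt\le K\qquad\text{for every }u\in\mathbb R.\tag{3}$$
Split $[0,mq]$ into $m$ intervals of length $q$, and split the shift by $mq$ into $m$ shifts by $q$. Since $N\tau\le mq$, (3) yields
$$\int_0^\tau|D_q(x)|\,dx\le\int_0^{mq}|\phi(t)-\phi(t-mq)|\,dt\le m^2K.$$
The claim follows by the Cauchy–Schwarz inequality.

**Case 2: $|A|\equiv|c|$.** Here $c\neq0$, since $P\not\equiv0$. Also $A$ is a monomial: if its lowest and highest frequencies were $k<l$, then $|A|^2$ would have a nonzero coefficient at frequency $l-k$. Hence
$$|P(x)|=|c|\,|1-\omega\,e(\gamma x)|\qquad\text{for some }|\omega|=1\text{ and }\gamma\in\alpha+\mathbb Z.$$

If $\varepsilon=0$, then $P$ has period $q$ and $D_q=0$. So assume $\varepsilon\ne0$, which forces $\gamma\ne0$, and put $\delta=m\varepsilon$. For $q>\max(m,\tau)$, the bound $q|\varepsilon|\le1$ gives
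$$0<|\delta|<1,\qquad 0<N|\delta|\le m^2/\tau.$$
On the unit disc define
$$M(z)=e^{i\pi\delta}\,\frac{1-e(-\delta)z}{1-z}=\cos\pi\delta+i\sin\pi\delta\,\frac{1+z}{1-z}.$$
Since $(1+z)/(1-z)$ has positive real part, $\operatorname{Im}M(z)$ has the sign of $\delta$. Using the principal logarithm, set
$$h(z)=\frac1{i\pi\delta N}\sum_{n=0}^{N-1}\operatorname{Log}M\bigl(\omega\,e(\gamma n\tau)\,z\bigr).$$
Then $h$ is holomorphic on the disc, $\operatorname{Re}h>0$, and $h(0)=1$. Because $e(-\gamma mq)=e(-\delta)$, we have
$$D_q(x)=\pi\delta N\,\lim_{r\uparrow1}\operatorname{Im}h\bigl(r\,e(\gamma x)\bigr)\quad\text{a.e.}$$

The principal square root of $h$ has argument in $(-\pi/4,\pi/4)$, so $|h|^{1/2}\le\sqrt2\,\operatorname{Re}\sqrt h$. By the mean value property, the average of $|h|^{1/2}$ over each circle $|z|=r<1$ is at most $\sqrt2$. Cover $[0,\tau]$ by whole periods of $e(\gamma x)$, of total length at most $\tau+1/|\gamma|$. Fatou's lemma gives
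$$\int_0^\tau|D_q(x)|^{1/2}\,dx\le\Bigl(\tau+\frac1{|\gamma|}\Bigr)\sqrt{2\pi N|\delta|}\le m\Bigl(\tau+\frac1{|\gamma|}\Bigr)\sqrt{\frac{2\pi}{\tau}}.\qquad\square$$

## 4. Proof of Proposition 2

A nonzero exponential sum has a discrete zero set. So if one of $P,Q$ vanishes identically, (1) gives $g=0$ a.e. at once. Otherwise $R=|P/Q|$ is finite and positive a.e., and
$$g(x+\tau)=R(x)g(x)\quad\text{a.e.}$$
Thus $E=\{g>0\}$ is $\tau$-periodic up to a null set. We regard it as a subset of the circle $\mathbb R/\tau\mathbb Z$ and show that it has measure zero.

Put $s_q=q-\tau\lfloor q/\tau\rfloor\in[0,\tau)$. Choose a sequence of good integers $q\to\infty$ along which $s_q$ converges, say to $s$.

Now fix $m\ge1$, and let $N$ and $D_q$ be as in Lemma 3, so that $N\tau=mq-ms_q$. Iterate the recurrence $N$ times, starting once from $x$ and once from $x-mq$. For a.e. $x$,
$$g(x+N\tau)=g(x)\prod_{n=0}^{N-1}R(x+n\tau),\qquad g(x-ms_q)=g(x-mq)\prod_{n=0}^{N-1}R(x+n\tau-mq).$$
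Since $Q$ has period $1$, the first product divided by the second equals $\exp D_q(x)$. Therefore
$$g(x)\,g(x-ms_q)=g(x+N\tau)\,g(x-mq)\,\exp\bigl(-D_q(x)\bigr)\quad\text{a.e.}\tag{4}$$

As $q\to\infty$ along our sequence,
$$g(x+N\tau)\to0,\qquad g(x-mq)\to0,\qquad g(x-ms_q)\to g(x-ms)$$
in measure on $[0,\tau]$. The first two limits hold because $g$ vanishes at infinity. The third follows from continuity of translation in $L^1_{\rm loc}$, applied to $\arctan g$. Pass to a subsequence along which all three limits hold a.e. on $[0,\tau]$.

By Lemma 3 and Fatou's lemma, $\liminf|D_q(x)|<\infty$ along this subsequence for a.e. $x\in[0,\tau]$. For such $x$, let $q\to\infty$ in (4) through values for which $D_q(x)$ stays bounded. We obtain
$$g(x)\,g(x-ms)=0\qquad\text{for a.e. }x\in[0,\tau].$$

The number $s$ was chosen before $m$, so $E\cap(E+ms)$ is null for every $m\ge1$. The sets $E,\ E+s,\ E+2s,\dots$ are therefore pairwise disjoint up to null sets. They all have the same measure and lie in a circle of finite length. Hence $E$ is null, and $g=0$ a.e. $\square$

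This completes the proof of Theorem 1, and with it the proof of Demeter's theorem.

**Remark (minimal decay).** When the two lines are already vertical, the reduction in Section 2 needs only an affine change of the variable, since a half turn corresponds to $f(x)\mapsto f(-x)$. Theorem 1 then holds for every measurable $f$ that vanishes at infinity and is not a.e. zero.

Such vanishing follows if $f(x+n)\to0$ for a.e. $x$ as $|n|\to\infty$ in $\mathbb Z$. Indeed, a.e. convergence on $[0,1]$ implies convergence in measure, and every interval of length $1$ is covered by two intervals $[n,n+1]$. So the minimal-decay statements of [2, Theorems 1.4 and 1.5] also hold without their arithmetic hypotheses.

## References

1. X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, *The minimum cardinality of a dependent finite Gabor system is four*, arXiv:2608.08190 (2026).
2. C. Demeter, *Linear independence of time frequency translates for special configurations*, Math. Res. Lett. **17** (2010), 761–779; arXiv:1006.0732.
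3. C. Demeter and A. Zaharescu, *Proof of the HRT conjecture for (2,2) configurations*, J. Math. Anal. Appl. **388** (2012), 151–159; arXiv:1006.0735.
4. A. Denjoy, *Sur les courbes définies par les équations différentielles à la surface du tore*, J. Math. Pures Appl. **11** (1932), 333–375.
5. M. Faulhuber, P. Petersen, J. T. van Velthoven and F. Voigtlaender, *Linear dependence of time-frequency shifts of a Schwartz function*, arXiv:2608.05044 (2026).
6. S. Guan and K. A. Okoudjou, *The HRT conjecture for symmetric configurations and real-valued functions*, arXiv:2607.26878 (2026).
7. C. Heil, J. Ramanathan and P. Topiwala, *Linear independence of time-frequency translates*, Proc. Amer. Math. Soc. **124** (1996), 2787–2795.
8. P. A. Linnell, *Von Neumann algebras and linear independence of translates*, Proc. Amer. Math. Soc. **127** (1999), 3269–3277.
9. W. Liu, *Proof of the HRT conjecture for almost every (1,3) configuration*, J. Fourier Anal. Appl. **25** (2019); arXiv:1609.08230.
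10. K. A. Okoudjou and V. Oussa, *The HRT conjecture for a special configuration*, arXiv:2110.04053.
11. V. Oussa, *An intrinsically subcritical four-point counterexample*, arXiv:2608.07604 (2026).
12. V. Oussa, *The critical mixed-arithmetic four-point HRT theorem*, arXiv:2609.27970 (2026).
13. M. Wellershoff, *The HRT conjecture from the point of view of the Fock space*, seminar notes, University of Maryland, 2023.
14. A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
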